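\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[body={16cm,22cm}]{geometry}

\newcommand{\A}{\mathbf{A}_k}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\etBr}{\mathrm{\acute{e}t},\mathrm{Br}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tSym}{\widetilde{\mathrm{Sym}}{}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\'Etale Brauer--Manin obstruction for symmetric powers}
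\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth quasi-projective geometrically integral variety over a number field. Cao and Zhou showed that $\Br(X)$ cuts out the Brauer--Manin set of a resolution of $\Sym^nX$. We prove that for $n\ge3$ it cuts out the \'etale Brauer--Manin set, and hence the descent set. The bound is optimal: over every number field there is a surface whose resolved symmetric square has non-empty Brauer--Manin set and empty \'etale Brauer--Manin set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth geometrically integral variety $V$ over a number field $k$, there are inclusions
$$V(k)\subset V(\A)^{\etBr}\subset V(\A)^{\Br}\subset V(\A).$$
The \'etale Brauer--Manin set $V(\A)^{\etBr}$ is obtained by imposing Manin's conditions on the twists of all finite torsors over $V$. It can be empty when $V(\A)^{\Br}$ is not \cite{Sk99}. For quasi-projective $V$ it equals the descent set for all linear algebraic groups \cite{De,Sk09,CDX}, the iterated descent set \cite{C20} and the \'etale homotopy set \cite{HSc}. It is thus the smallest of the standard obstruction sets.

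For zero-cycles on a smooth projective variety, the Brauer group is conjectured to account for every obstruction; see \cite[\S15.1]{CTS}. Descent conditions for zero-cycles, defined by torsors over the variety itself, are studied in \cite{BB,Ba}. Cao and Zhou \cite{CZ} take another route, and regard effective zero-cycles as rational points of symmetric powers.

Let $X$ be a smooth quasi-projective geometrically integral $k$-variety, and let $\tSym^nX\to\Sym^nX$ be a proper resolution of singularities. A point $y_v\in\tSym^nX(k_v)$ determines an effective zero-cycle $[y_v]$ of degree $n$ on $X_{k_v}$. Put
$$\tSym^nX(\A)^{\Br(X)}=\Big\{(y_v)\in\tSym^nX(\A)\ :\ \sum_v\inv_v a([y_v])=0\ \text{ for all }a\in\Br(X)\Big\}.$$
This is the set cut out by the image of the transfer $\Br(X)\to\Br(\tSym^nX)$. Cao and Zhou ask whether cohomological obstructions on $\tSym^nX$ impose further conditions on zero-cycles \cite[Question 1.3]{CZ}. Their main theorem \cite[Thm.~1.4]{CZ} deals with the Brauer group:
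\begin{equation}\label{eq-CZ}
\tSym^nX(\A)^{\Br(X)}=\tSym^nX(\A)^{\Br}\qquad(n\ge1).
\end{equation}
The case of projective $X$ with torsion-free geometric Picard group is due to Liang, Liu and Zhang \cite{LLZ}. The equality \eqref{eq-CZ} leaves open the effect of the Brauer groups of the \'etale covers of $\tSym^nX$. Our main result determines it.

\begin{thm}\label{thm-main}
Let $X$ be a smooth quasi-projective geometrically integral $k$-variety. For every $n\ge3$,
$$\tSym^nX(\A)^{\Br(X)}=\tSym^nX(\A)^{\etBr}.$$
The same holds for $n=2$ if $\pi_1(X(\BC))$ is generated by two elements for some embedding $k\subset\BC$.
\end{thm}

The comparison theorems quoted above give the following consequence.

\begin{cor}
Let $n\ge3$ and let $\tSym^nX$ be quasi-projective. Then its descent set, its iterated descent set and its \'etale homotopy set all equal $\tSym^nX(\A)^{\Br(X)}$.
\end{cor}

Theorem \ref{thm-main} fails for $n=1$ by \cite{Sk99}. One might expect it to hold for all $n\ge2$, since the geometric fundamental group of $\tSym^nX$ is then abelian. This is false over every number field.

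\begin{thm}\label{thm-two}
For every number field $k$ there is a smooth projective geometrically integral surface $X$ over $k$ such that
$$\tSym^2X(\A)^{\Br}\neq\emptyset\qquad\text{and}\qquad\tSym^2X(\A)^{\etBr}=\emptyset.$$
Moreover, $\tSym^2X$ has an adelic point $(y_v)$ such that all the $[y_v]$ are rationally equivalent to one global zero-cycle.
\end{thm}

Nor is there any $n\ge3$ for which the right-hand side in Theorem \ref{thm-main} can be replaced by the closure of the rational points.

\begin{thm}\label{thm-nopoints}
For every number field $k$ and every $n\ge3$ there is a smooth projective geometrically integral surface $X$ over $k$ with $\tSym^nX(k)=\emptyset$ and $\tSym^nX(\A)^{\etBr}\ne\emptyset$.
\end{thm}

We do not know whether the equality of Theorem \ref{thm-main} holds for the symmetric square of every curve.

Theorem \ref{thm-main} rests on two geometric results. The first says that, for $n\ge3$, the transfer identifies $H^2(X_{\bar k},\mu_\infty)$ with the direct limit of $H^2(-,\mu_\infty)$ over the connected finite \'etale covers of $\Sym^nX_{\bar k}$ (Theorem \ref{thm-DT}). The failure of this for $n=2$ is already visible in the difference between Kummer surfaces and the generalized Kummer varieties of \cite{Be}. The second says that each Brauer class on a cover of $\tSym^nX$ comes from the corresponding cover of the singular variety $\Sym^nX$ (Proposition \ref{prop-Br}). We then run the descent of \cite[\S5]{CZ} along an infinite tower of these singular covers. That classes coming from an abelian fundamental group die in such a tower was used by Creutz \cite{Cr} for abelian varieties, and again in \cite{CZ}. We prove what we need from \cite{CZ}, including \eqref{eq-CZ}.

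Section \ref{s2} fixes notation and defines the transfer. Sections \ref{s3} and \ref{s4} contain the two geometric results. Theorem \ref{thm-main} is proved in Section \ref{s5}, and Theorems \ref{thm-two} and \ref{thm-nopoints} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notations and conventions}
Throughout, $k$ is a number field, $\bar k\subset\BC$ is an algebraic closure, and $\Gamma=\mathrm{Gal}(\bar k/k)$. We write $\mu=\mu_\infty$ for the sheaf of roots of unity, written additively, and $\bar V=V_{\bar k}$ for a $k$-variety $V$. We use freely the comparison of the cohomology and the fundamental group of $\bar V$ with those of $V(\BC)$.

The Kummer sequence gives a map $H^2(V,\mu)\to\Br(V)$ with kernel $\mathrm{Pic}(V)\otimes\QZ$, which is surjective if $V$ is smooth. For any $V$, possibly singular, we obtain a pairing $\langle x,b\rangle=\sum_v\inv_vb(x_v)$ between $V(\A)$ and $H^2(V,\mu)$. We write $x\perp B$ if $\langle x,b\rangle=0$ for all $b\in B$.

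For geometrically connected $V$, put
$$M_V=H^1(\bar V,\mu)=\Hom_{\rm cont}(\pi_1(\bar V),\mu),\qquad H^2_1(V)=\ker\big(H^2(V,\mu)\to H^2(\bar V,\mu)\big).$$
Since $H^3(k,\mu)=H^3(k,\mathbb G_m)=0$, the Hochschild--Serre spectral sequence gives exact sequences
\begin{equation}\label{eq-HS}
\Br(k)\to H^2_1(V)\to H^1(k,M_V)\to0,\qquad H^2(V,\mu)\to H^2(\bar V,\mu)^\Gamma\xrightarrow{d_2}H^2(k,M_V).
\end{equation}

By definition, $x\in V(\A)^{\etBr}$ if every torsor $W\to V$ under a finite $k$-group has a twist $W_\sigma\to V$ such that $x$ lifts to $W_\sigma(\A)^{\Br}$.

\subsection{Topology of symmetric powers}
Let $(A,e)$ be a pointed connected finite CW complex. Adding $e$ embeds $\Sym^nA$ in $\Sym^{n+1}A$, and $\Sym^\infty A$ denotes the union. We use three classical facts.
\begin{enumerate}
\item[(F1)] For $n\ge2$, the inclusion $A\subset\Sym^nA$ induces $\pi_1(A)^{\rm ab}\cong\pi_1(\Sym^nA)$ \cite[12.15]{DP}.
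\item[(F2)] There is a natural isomorphism $\pi_2(\Sym^\infty A)\cong H_2(A,\BZ)$ compatible with the Hurewicz map of $A$ \cite{DT}.
\item[(F3)] The map $H_*(\Sym^nA,\BZ)\to H_*(\Sym^{n+1}A,\BZ)$ is split injective \cite{Do}.
\end{enumerate}

Let $X$ be as in Theorem \ref{thm-main} and let $n\ge2$. We write
$$S=\Sym^nX,\qquad Y=\tSym^nX,\qquad h\colon Y\to S.$$
The space $X(\BC)$ has the homotopy type of a finite CW complex, and symmetric powers preserve homotopy equivalences. A resolution of a variety with quotient singularities induces an isomorphism on fundamental groups \cite[Thm.~7.8]{Ko}. Hence $\pi_1(\bar Y)=\pi_1(\bar S)=\pi_1(\bar X)^{\rm ab}$.

\subsection{The transfer}
Consider the finite morphism $\varpi\colon X\times\Sym^{n-1}X\to S$ given by addition. The stalk of $\varpi_*\mu$ at a geometric point $\sum m_ix_i$, with the $x_i$ distinct, is $\bigoplus_i\mu$. The maps $(a_i)\mapsto\sum m_ia_i$ define a morphism of sheaves $\varpi_*\mu\to\mu$. This is the weighted trace of \cite[XVII, 6.2.5]{SGA4}; its pull-back to $X^n$ is the sum of the restrictions to the $n$ tautological sections. Pulling back from $X$ and applying this trace, we obtain
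$$\tr\colon H^i(X,\mu)\to H^i(S,\mu).$$
The transfer is induced by a morphism $R\Gamma(\bar X,\mu)\to R\Gamma(\bar S,\mu)$ in the derived category of $\Gamma$-modules, so it is compatible with \eqref{eq-HS}. By base change, its value at an effective cycle $z=\sum m_PP\in S(K)$ is
\begin{equation}\label{eq-value}
\tr(a)(z)=\sum m_P\,\mathrm{cor}_{K(P)/K}\,a(P)=a(z).
\end{equation}
Thus $y\in Y(\A)^{\Br(X)}$ if and only if $h(y)\perp\tr H^2(X,\mu)$. Applied at the generic point, \eqref{eq-value} also shows that $h^*\circ\tr$ induces the transfer on Brauer groups used in \cite{CZ}.

The same formula defines $\tr\colon H^i(A,\QZ)\to H^i(\Sym^nA,\QZ)$ for $A$ a finite CW complex or a manifold. One checks on stalks that it is natural in $A$, and that it agrees with the \'etale transfer when $A=X(\BC)$. For $i>0$ it commutes with restriction to $\Sym^{n-1}A$, because the added base point contributes $a|_e=0$. In particular $\tr(a)|_A=a$. By (F1), it follows that
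\begin{equation}\label{eq-H1}
\tr\colon M_X\xrightarrow{\ \sim\ }M_S.
\end{equation}

\section{Dold--Thom theorem for \'etale covers}\label{s3}

Stability statements like the next one are known; see \cite{KS,Tr}. We include a proof of the precise form needed.

\begin{lem}\label{lem-stable}
Let $A$ be a connected finite CW complex and let $n\ge2$. The map $\pi_2(\Sym^nA)\to\pi_2(\Sym^{n+1}A)$ is surjective. It is bijective under the condition
\begin{equation}\tag{$*$}
n\ge3,\quad\text{or}\quad \pi_1(A)\text{ is generated by two elements.}
\end{equation}
\end{lem}

\begin{proof}
By trading cells \cite[(7.3)]{Co}, we may assume that $e$ is the only $0$-cell, and that there are at most two $1$-cells if $\pi_1(A)$ has two generators. Put $r=3$ if $(*)$ holds and $r=2$ otherwise. We claim that, for every local system $\mathcal L$ on $\Sym^{n+1}A$,
$$H^j(\Sym^{n+1}A,\Sym^nA;\mathcal L)=H^j_c(\Sym^{n+1}(A\setminus e),\mathcal L)=0\qquad(j\le r).$$

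The space $\Sym^{n+1}(A\setminus e)$ is stratified by the products $\prod_c\Sym^{m_c}(c)$, where $c$ runs over the open cells other than $e$ and $\sum m_c=n+1$. It is enough to treat one stratum. Splitting off the centres of mass identifies it with $\BR^d\times N/G$. Here $d=\sum_{m_c>0}\dim c$, the group $G=\prod\mathfrak S_{m_c}$ acts linearly on $N$, and $\dim N=\sum_{m_c>0}(m_c-1)\dim c$. The stratum is contractible, so $\mathcal L$ is constant on it. There are three cases.
\begin{itemize}
\item All $m_c\le1$. The stratum is $\BR^d$ with $d>r$.
\item Some $1$-cell has $m_c\ge2$. Since $\Sym^m\BR\cong\BR\times[0,\infty)^{m-1}$, all the groups $H_c^j$ vanish.
\item Some cell of dimension at least $2$ has $m_c\ge2$. Then $d\ge2$ and $\dim N\ge2$. So $N/G$ is the open cone on a non-empty connected space, and $H^j_c(N/G)=0$ for $j\le1$. Hence $H^j_c$ of the stratum vanishes for $j\le3$.
\end{itemize}
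This proves the claim.

By (F1), the two symmetric powers have the same fundamental group $\Lambda$. Taking $\mathcal L=\Hom(\BZ[\Lambda],\QZ)$ shows that the pair formed by their universal covers has no integral homology in degrees $\le r$. The lemma follows from the Hurewicz theorem.
\end{proof}

\begin{prop}\label{prop-top}
Let $A$ and $n$ be as above, and let
$$\rho_n\colon H^2(\Sym^nA,\QZ)\to\Hom(\pi_2(\Sym^nA),\QZ)$$
be evaluation on spheres. Then $\rho_n\circ\tr$ is injective and has the same image as $\rho_n$. It is bijective under $(*)$.
\end{prop}

\begin{proof}
First let $n\ge3$. By Lemma \ref{lem-stable} and (F2), $\rho_n\circ\tr$ is an endomorphism of $H^2(A,\QZ)=\Hom(H_2(A,\BZ),\QZ)$, natural in $A$. It is the identity for the $2$-sphere, since $\tr(a)|_A=a$. It is then the identity for a closed connected oriented surface, which maps to the sphere with degree one. Every class in $H_2(A,\BZ)$ is represented by such a surface. So $\rho_n\circ\tr$ is always the identity.

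Now let $n=2$. The map $\rho_2\circ\tr$ is the bijection $\rho_3\circ\tr$ followed by
$$\Hom(\pi_2(\Sym^3A),\QZ)\to\Hom(\pi_2(\Sym^2A),\QZ).$$
By Lemma \ref{lem-stable}, this last map is injective, and it is bijective under $(*)$. Its image contains that of $\rho_2$, since every class in $H^2(\Sym^2A,\QZ)$ extends to $\Sym^3A$ by (F3).
\end{proof}

From now on, $(*)$ refers to $A\simeq X(\BC)$.

\begin{thm}\label{thm-DT}
Let $n\ge2$, and let $\bar S=\bar S_1\leftarrow\bar S_2\leftarrow\cdots$ be a tower of connected finite \'etale covers with $\pi_1(\bar S_j)=j!\,\pi_1(\bar S)$. The map
$$H^2(\bar X,\mu)\xrightarrow{\ \tr\ }H^2(\bar S,\mu)\to\varinjlim_jH^2(\bar S_j,\mu)$$
is injective, and its image is the image of $H^2(\bar S,\mu)$. It is bijective under $(*)$.
\end{thm}

\begin{proof}
Pass to complex points and identify $\mu$ with $\QZ$. The fundamental group of $\bar S_j(\BC)$ is the finitely generated abelian group $\Lambda_j=j!\,H_1(X(\BC),\BZ)$. All these spaces have the same second homotopy group. Since $H_2(\Lambda_j,\BZ)=\wedge^2\Lambda_j$, the dual of Hopf's exact sequence reads
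$$0\to\Hom(\wedge^2\Lambda_j,\QZ)\to H^2(\bar S_j(\BC),\QZ)\to\Hom(\pi_2(S(\BC)),\QZ).$$
An element of the first group has some finite order $m$, and so vanishes on $\wedge^2(m\Lambda_j)$. Hence the first groups have direct limit zero, and $\varinjlim H^2(\bar S_j,\mu)$ embeds in $\Hom(\pi_2(S(\BC)),\QZ)$. Now apply Proposition \ref{prop-top}.
\end{proof}

\section{Brauer groups of \'etale covers of the resolution}\label{s4}

\begin{prop}\label{prop-Br}
Let $S'\to S$ be a connected finite \'etale cover and let $Y'=Y\times_SS'$. Then $H^2(S',\mu)\to\Br(Y')$ is surjective.
\end{prop}

Put $d=\dim X$. Let $j\colon U\to S$ be the open set of cycles with at least $n-1$ distinct geometric points.

\begin{lem}\label{lem-purity}
If $d\ge2$, then $j_*\mu=\mu$ and $R^1j_*\mu=R^2j_*\mu=0$.
\end{lem}

\begin{proof}
By \cite[XVI, 4.1]{SGA4}, we may work in the classical topology with coefficients $\QZ$. A point $\sum n_ix_i$ has a basis of neighbourhoods $\Omega/G$, where $\Omega$ is a ball around $0$ in $(\BC^d)^n$ and $G=\prod\mathfrak S_{n_i}$. The preimage $\Omega^\circ\subset\Omega$ of $U$ consists of the points whose stabilizer is trivial or generated by one transposition. Its complement is a union of linear subspaces of complex codimension at least $2d$. So $\Omega^\circ$ is $2$-connected, and its equivariant cohomology in degrees $\le2$ is that of $G$. We must show that $Q=\Omega^\circ/G$ has $H^1(Q)=H^2(Q)=0$.

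Let $D\subset Q$ be the image of the points with non-trivial stabilizer. The Leray spectral sequence of $EG\times_G\Omega^\circ\to Q$ gives an exact sequence
$$0\to H^1(Q)\to\Hom(G,\QZ)\to H^0(D,\BZ/2)\to H^2(Q)\to H^2(G,\QZ).$$
The fixed locus of a transposition in $\Omega^\circ$ is non-empty and connected. So the components of $D$ correspond to the conjugacy classes of transpositions in $G$. The map $\Hom(G,\QZ)\to H^0(D,\BZ/2)$ evaluates characters on these classes, and is therefore bijective. Thus $H^1(Q)=0$, and $H^2(Q)$ embeds in $H^2(G,\QZ)$.

Let $c\in H^2(Q)$, and let $\tilde G$ be the corresponding central extension of $G$ by $\QZ$. Let $G'\subset G$ be generated by two disjoint transpositions. Choose a point of $\Omega$ with stabilizer exactly $G'$. Around it, take a small sphere $Z$ in the directions normal to the fixed space of $G'$. Then $Z\subset\Omega^\circ$, and $Z/G'$ is the join of two copies of $\BP^{2d-1}(\BR)$. Both $Z$ and $Z/G'$ are $2$-connected, being joins of two connected spaces. The restriction of $c$ to $H^2(G',\QZ)=H^2_{G'}(Z)$ factors through $H^2(Z/G')=0$. Hence lifts to $\tilde G$ of disjoint transpositions commute.

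Since $\QZ$ is divisible, the Coxeter generators of $G$ lift to involutions. For two adjacent generators with lifts $s,s'$, the central element $(ss')^3$ is conjugate to its inverse. So it is $0$ or $\frac12$, and it changes by $\frac12$ when $s'$ does. The Coxeter graph is a union of paths, so the lifts can be adjusted to satisfy all the Coxeter relations. Therefore $\tilde G$ splits and $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Br}]
We first find a smooth variety $\tilde U$, with a birational morphism to $S'$, such that $H^2(S',\mu)\to\Br(\tilde U)$ is surjective. If $d\le1$, take $\tilde U=S'$.

Let $d\ge2$ and put $U'=U\times_SS'$. Lemma \ref{lem-purity} gives $H^2(S',\mu)=H^2(U',\mu)$. Along its singular locus $D'$, the variety $U'$ is \'etale locally the product of an affine space with $\mathbb A^d/\{\pm1\}$. Let $r\colon\tilde U\to U'$ be the blow-up of the reduced subscheme $D'$. Then $\tilde U$ is smooth, the geometric fibres over $D'$ are $\BP^{d-1}$, and the exceptional divisor restricts to $\mathcal O(-2)$ on them.

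By proper base change, $r_*\mu=\mu$, $R^1r_*\mu=0$, and $R^2r_*\mu$ is the constant sheaf $\QZ$ on $D'$. So the sequence
$$H^2(U',\mu)\to H^2(\tilde U,\mu)\to H^0(D',\QZ)$$
is exact. Multiplication by $-2$ is surjective on $\QZ$. Using the components of the exceptional divisor, we see that $\mathrm{Pic}(\tilde U)\otimes\QZ$ maps onto the last group. Hence $H^2(U',\mu)\to\Br(\tilde U)$ is surjective, as required.

Now let $b\in\Br(Y')$. As $Y'\to S'$ is proper, the birational map $\tilde U\dashrightarrow Y'$ is defined in codimension one. By purity \cite[\S3.7]{CTS}, $b$ defines a class in $\Br(\tilde U)$. This class comes from some $\beta\in H^2(S',\mu)$. The image of $\beta$ in $\Br(Y')$ agrees with $b$ at the generic point, so it equals $b$.
\end{proof}

\section{Descent formula and proof of Theorem \ref{thm-main}}\label{s5}

\subsection{Descent along abelian covers}
Let $V$ be a geometrically connected $k$-variety, possibly singular, such that $\pi=\pi_1(\bar V)$ is abelian. Fix a subgroup $H\subset H^2(\bar V,\mu)^\Gamma$. For a variety $Z$ over $V$, put
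$$B(Z)=\{b\in H^2(Z,\mu)\ :\ b|_{\bar Z}\text{ is the pull-back of an element of }H\}.$$
This group contains $H^2_1(Z)$.

\begin{prop}\label{prop-descent}
Let $x\in V(\A)$ satisfy $x\perp B(V)$, and let $m\ge1$. Then there is a geometrically connected finite \'etale cover $V'\to V$ with $\pi_1(\bar V')=m\pi$, and a lift $x'\in V'(\A)$ of $x$ with $x'\perp B(V')$.
\end{prop}

For smooth quasi-projective $V$, this follows from \cite[Prop.~5.1 and Lem.~5.6]{CZ}. We need it for singular $V$, so we give a full proof. The use of a quasi-trivial torus below is taken from \cite{C18,C20,CZ}.

\begin{lem}\label{lem-exist}
If some $x\in V(\A)$ satisfies $x\perp H^2_1(V)$, then there is a geometrically connected finite \'etale cover $V''\to V$ with $\pi_1(\bar V'')=m\pi$.
\end{lem}

\begin{proof}
Put $G=\pi/m\pi$, a finite $\Gamma$-module, and $E=\pi_1(V)/m\pi$. We must split the extension $1\to G\to E\to\Gamma\to1$. All cochains below are continuous and normalized.

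A set-theoretic section gives a cochain $\phi\colon E\to G$ such that $d\phi$ is inflated from a $2$-cocycle $\epsilon$ of $\Gamma$. Up to sign, $\epsilon$ represents the extension. Each $x_v$ gives a homomorphism $s_v\colon\Gamma_{k_v}\to E$ over $\Gamma$. The cochain $\phi_v=\phi\circ s_v$ satisfies $d\phi_v=\epsilon|_{k_v}$. So $[\epsilon]$ is everywhere locally trivial.

Let $a$ be a cocycle representing an everywhere locally trivial class of $H^1(k,\Hom(G,\mu))$. Since $H^3(k,\mu)=0$, we can write $a\cup\epsilon=dc$. Then $a\cup\phi+c$ is a $2$-cocycle of $E$ which vanishes on $G$. It defines a class $\beta\in H^2_1(V)$, and
$$0=\langle x,\beta\rangle=\sum_v\inv_v(a\cup\phi_v+c).$$
Up to sign, the right-hand side is the Poitou--Tate pairing of $[a]$ and $[\epsilon]$, in its explicit form \cite[I, \S4]{Mi}. This pairing is perfect, so $[\epsilon]=0$.
\end{proof}

For a $k$-torus $T$, let $H^2_e(T)\subset H^2_1(T)$ consist of the classes vanishing at $1$. Since $\mathrm{Pic}(T)$ is finite and $\mathrm{Pic}(\bar T)=0$, this is the normalized algebraic Brauer group of $T$. It is isomorphic to $H^2(k,\hat T)=H^1(k,M_T)$, and its pairing with $T(\A)$ is bi-additive \cite[\S\S6, 8]{Sa}. Let $T(\A)^\perp$ be the left kernel of this pairing. Global duality for tori \cite[Thm.~2]{Ha} states two things:
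\begin{itemize}
\item $T(\A)^\perp$ is the closure of $T(k)\cdot T(k\otimes_\BQ\BR)^0$;
\item the cokernel of $T(\A)\to\Hom(H^2_e(T),\QZ)$ is the Tate--Shafarevich group of $T$.
\end{itemize}

\begin{lem}\label{lem-tori}
Every finite commutative $k$-group $G$ fits in an exact sequence $0\to G\to T\xrightarrow{\varphi}T_1\to0$, where $T$ is a quasi-trivial torus and
\begin{enumerate}
\item[(a)] $T(\A)\to\Hom(H^2_e(T),\QZ)$ is surjective;
\item[(b)] $T_1(\A)^\perp=T_1(k)\cdot\varphi(T(\A)^\perp)$;
\item[(c)] $H^2(k,M_{T_1})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat T$ be the free abelian group on the set $\hat G$, with its natural map onto $\hat G$. Then (a) follows from $H^1(k,T)=0$.

For (b), choose $\psi\colon T_1\to T$ such that $\varphi\psi$ is multiplication by $N=|G|$. The group $T_1(\A)^\perp/T_1(k)$ is connected, locally compact and abelian, hence divisible. So each element of $T_1(\A)^\perp$ has the form $t\cdot u^N=t\cdot\varphi(\psi(u))$, with $t\in T_1(k)$ and $u\in T_1(\A)^\perp$. By functoriality, $\psi(u)\in T(\A)^\perp$.

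For (c), we have $M_{T_1}=\hat T_1\otimes\QZ$, so $H^2(k,M_{T_1})=H^3(k,\hat T_1)$. By Tate's theorem, $H^3(K,\BZ)=0$ for every number field $K$. Thus $H^3(k,\hat T)=0$, and $H^3(k,\hat T_1)$ is a quotient of $H^2(k,\hat G)$. Being killed by $N$, it embeds in
$$H^3(k,\hat T_1/N)=\bigoplus_{v\text{ real}}H^3(k_v,\hat T_1/N).$$
For real $v$, we have $H^3(k_v,\hat T_1)\cong H^1(k_v,\hat T_1)$. This group is zero, because $\hat T$ is a permutation module and $\hat T\to\hat G$ is surjective on invariants. So the embedding is the zero map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-descent}]
The cover $V''$ of Lemma \ref{lem-exist} is a torsor under $G=\pi/m\pi$. Take $T$ and $T_1$ as in Lemma \ref{lem-tori}, and put $Z=V''\times^GT$. We have a $T$-torsor $g\colon Z\to V$ and a $T$-equivariant map $u\colon Z\to T_1$. For $t\in T_1(k)$, the fibre $Z_t=u^{-1}(t)$ is a twist of $V''$.

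The map $(g,u)\colon Z\to V\times T_1$ is a geometrically connected $G$-torsor. So $\pi_1(\bar Z)$ is the kernel of a homomorphism $\pi\times\pi_1(\bar T_1)\to G$ which is surjective on each factor. Projecting to the two factors and dualizing, we obtain exact sequences
\begin{equation}\label{eq-M}
0\to M_V\to M_Z\to M_T\to0,\qquad 0\to M_{T_1}\to M_Z\to M_{Z_t}\to0.
\end{equation}
The sheaves $R^ig_*\mu$ are direct limits of locally constant sheaves, with stalks $H^i(\bar T,\mu)$. As $M_Z\to M_T$ is surjective, the Leray spectral sequence shows that $H^2(\bar V,\mu)\to H^2(\bar Z,\mu)$ is injective.

\emph{Step 1: $x$ lifts to a point $z\in Z(\A)$ with $z\perp B(Z)$.}
Let $\rho\colon T\times Z\to Z$ be the action and let $p_1,p_2$ be the projections. For $b\in B(Z)$, the class $\rho^*b-p_2^*b$ lies in $H^2_1(T\times Z)$ and vanishes on $\{1\}\times Z$. Since $M_{T\times Z}=M_T\oplus M_Z$, the first sequence of \eqref{eq-HS} shows that this class is $p_1^*\lambda(b)$ for a unique $\lambda(b)\in H^2_e(T)$. Hence
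\begin{equation}\label{eq-action}
\langle t\cdot z,b\rangle=\langle z,b\rangle+\langle t,\lambda(b)\rangle\qquad(t\in T(\A),\ z\in Z(\A)).
\end{equation}

Suppose that $\lambda(b)=0$. The Leray spectral sequence of $g$ gives two successive obstructions to $b$ coming from $V$. They lie in $H^0(V,R^2g_*\mu)$ and $H^1(V,R^1g_*\mu)$. Pull-back along $g$ is injective on both groups, since $\pi_1(Z)\to\pi_1(V)$ is surjective. The base change of $g$ along itself is $p_2$. So pull-back carries these obstructions to those of $\rho^*b=p_2^*b$ relative to $p_2$, which vanish. Thus $b=g^*a$ for some $a$, and $a\in B(V)$ by the injectivity noted above.

By Hilbert's Theorem 90 and Lang's theorem, $x$ has a lift $z\in Z(\A)$. We have just seen that $\langle z,-\rangle$ vanishes on $\ker\lambda$. It therefore defines a character of $\lambda(B(Z))$, which extends to $H^2_e(T)$. By Lemma \ref{lem-tori}(a) and \eqref{eq-action}, some translate of $z$ is orthogonal to $B(Z)$.

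\emph{Step 2: we may assume that $z\in Z_t(\A)$ for some $t\in T_1(k)$.}
Since $u^*H^2_e(T_1)\subset B(Z)$, we have $u(z)\in T_1(\A)^\perp$. By Lemma \ref{lem-tori}(b), we can translate $z$ by an element of $T(\A)^\perp$ so that $u(z)$ is rational. By \eqref{eq-action}, this preserves $z\perp B(Z)$.

\emph{Step 3: $B(Z)\to B(Z_t)$ is surjective.}
By \eqref{eq-M} and Lemma \ref{lem-tori}(c), the map $H^i(k,M_Z)\to H^i(k,M_{Z_t})$ is surjective for $i=1$ and injective for $i=2$. Let $b'\in B(Z_t)$ have geometric class coming from $\eta\in H$. The injectivity gives $d_2(\eta|_{\bar Z})=0$, so $\eta|_{\bar Z}$ lifts to some $b\in B(Z)$. The difference $b'-b|_{Z_t}$ lies in $H^2_1(Z_t)$. By the surjectivity and \eqref{eq-HS}, it comes from $H^2_1(Z)\subset B(Z)$.

We conclude by taking $V'=Z_t$ and $x'=z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The inclusion $Y(\A)^{\etBr}\subset Y(\A)^{\Br(X)}$ is clear. For the converse, let $y\in Y(\A)^{\Br(X)}$ and put $s_1=h(y)$. We use the groups $B(-)$ attached to
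$$H=\tr\big(H^2(\bar X,\mu)^\Gamma\big)\subset H^2(\bar S,\mu)^\Gamma.$$

\emph{Step 1: $s_1\perp B(S)$.} We argue as in \cite[Lem.~5.8]{CZ}. Let $b\in B(S)$ have geometric class $\tr(\bar a)$, with $\bar a$ invariant. By \eqref{eq-H1} and \eqref{eq-HS}, we have $d_2(\bar a)=0$. So $\bar a$ lifts to some $a\in H^2(X,\mu)$. The same two facts give
$$b-\tr(a)\in H^2_1(S)=\tr H^2_1(X)+\mathrm{Im}\,\Br(k).$$
Hence $\langle s_1,b\rangle=0$.

\emph{Step 2: the tower.} Apply Proposition \ref{prop-descent} repeatedly, with $m=2,3,\dots$, each time to the pull-back of $H$. We obtain geometrically connected finite \'etale covers $S=S_1\leftarrow S_2\leftarrow\cdots$ over $k$ with $\pi_1(\bar S_j)=j!\,\pi_1(\bar S)$. We also obtain compatible points $s_j\in S_j(\A)$ with $s_j\perp B(S_j)$.

\emph{Step 3: $s_i\perp H^2(S_i,\mu)$ for every $i$.} The tower is defined over $k$, so the bijection
$$H^2(\bar X,\mu)\to\varinjlim_jH^2(\bar S_j,\mu)$$
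of Theorem \ref{thm-DT} is $\Gamma$-equivariant. Let $b\in H^2(S_i,\mu)$. Its image in the limit is invariant, and therefore comes from $H^2(\bar X,\mu)^\Gamma$. Thus $b|_{S_j}\in B(S_j)$ for some $j\ge i$, and $\langle s_i,b\rangle=\langle s_j,b|_{S_j}\rangle=0$.

\emph{Step 4: conclusion.} Put $Y_j=Y\times_SS_j$ and $y_j=(y,s_j)$. By Step 3 and Proposition \ref{prop-Br}, we have $y_j\in Y_j(\A)^{\Br}$.

Let $W\to Y$ be a torsor under a finite $k$-group. As $\pi_1(\bar Y)=\pi_1(\bar S)$, each $Y_j$ is geometrically connected, and $W$ becomes trivial over $\bar Y_j$ for large $j$. For such $j$, the pull-back of $W$ to $Y_j$ comes from a torsor $\sigma$ over $k$. Then $Y_j\to Y$ factors through the twist $W_\sigma$. The image of $y_j$ is a lift of $y$ to $W_\sigma(\A)^{\Br}$. \qed

\begin{rem}\label{rem-CZ}
Let $n=2$ and let $X$ be arbitrary. Steps 1 and 2 are unchanged. Step 3 still works for $i=1$, by the first assertion of Theorem \ref{thm-DT}. Proposition \ref{prop-Br} then gives $y\in Y(\A)^{\Br}$. This recovers \eqref{eq-CZ}.
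\end{rem}

\section{Proofs of Theorems \ref{thm-two} and \ref{thm-nopoints}}\label{s6}

\subsection{Surfaces with prescribed local points}
Fix $n\ge1$ and a finite set $\Sigma$ of finite places of $k$. For $v\in\Sigma$, a \emph{small field over $v$} is an extension of $k_v$ of degree $\le n$ inside a fixed algebraic closure. There are finitely many of them. An extension $K''/K'$ of number fields containing $k$ is \emph{$\Sigma$-inert} if $K''\otimes_{K'}K'_w$ is a field for every place $w$ above $\Sigma$. Such extensions exist in every degree, by weak approximation and Krasner's lemma. The other algebras with prescribed completions used below exist for the same reason.

The next construction uses nodal curves and extensions of coprime degrees. It is inspired by Harpaz and Skorobogatov \cite{HSk}.

\begin{prop}\label{prop-surface}
Let $X_0$ be a smooth projective geometrically integral $k$-variety and let $o\in X_0(k)$. Let $K/k$ be a finite extension, and let $x\in X_0(K)$ be rationally equivalent to $o$ over $K$. Let $w_0$ be a place of $K$ above some $v_0\in\Sigma$. For each $v\in\Sigma$ and each small field $L$ over $v$, let $\Omega_L\subset X_0(L)$ be an open set such that
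\begin{itemize}
\item if $v\ne v_0$, then $\Omega_L$ contains $o$;
\item if $v=v_0$, then $\Omega_L$ contains the image of $x$ under each $k_{v_0}$-embedding $K_{w_0}\to L$.
\end{itemize}
Then there are a smooth projective geometrically integral surface $X$, a morphism $\phi\colon X\to X_0$ and a zero-cycle $\zeta$ of degree $1$ on $X$ such that
\begin{enumerate}
\item[(a)] $\phi(X(L))\subset\Omega_L$ for every small field $L$;
\item[(b)] over $K_{w_0}$, and over $k_v$ for every place $v\ne v_0$, the surface $X$ has a rational point which is rationally equivalent to $\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct in turn a finite scheme, a curve and a surface over $X_0$, each satisfying (a).

\emph{Step 1: the finite scheme.} Let $\ell>n$ be a prime. By Kummer theory over $k_{v_0}(\mu_\ell)$, there is a finite Galois extension $K_1/k$ whose decomposition group at $v_0$ has $(\BZ/\ell)^2$ as a subquotient. Cyclic subgroups of this decomposition group have index $>n$. Consider the fixed fields of the cyclic subgroups of $\mathrm{Gal}(K_1/k)$. All their local degrees above $v_0$ exceed $n$, and one of them embeds in $k_v$ whenever $v$ has cyclic decomposition group.

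For each of the finitely many remaining places $v\neq v_0$, add a field of degree $n+1$ which is $\{v_0\}$-inert and split at $v$. Add also two $\{v_0\}$-inert fields of degrees $n+1$ and $n+2$. Let $F_0$ be the disjoint union of the spectra of all these fields. It has a zero-cycle $\zeta$ of degree $1$, a $k_v$-point for each $v\ne v_0$, and no point in a small field over $v_0$.

Choose an \'etale $K$-algebra $K'$ of degree $n+2$ as follows. Its completion at $w_0$ is the product of $K_{w_0}$ and a field, and its completion at every other place above $\Sigma$ is a field. Put $F=F_0\sqcup\Spec K'$. Define $\phi\colon F\to X_0$ by $o$ on $F_0$ and by $x$ on $\Spec K'$. Then $F$ satisfies (a) and has points in all the fields listed in (b). Any two points of $F$ over the same field have rationally equivalent images in $X_0$.

\emph{Step 2: the curve.} Let $\Spec K_2$ be a component of $F\times F$, and let $a,a'\in F(K_2)$ be its projections. Let $K_*/K_2$ be $\Sigma$-inert of degree $n+1$ or $n+2$. On $X_{0,K_*}$ we can write
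$$[\phi(a)]-[\phi(a')]=\nu_*\mathrm{div}(f).$$
Here $\nu\colon N\to X_{0,K_*}$ is a morphism from a smooth projective $K_*$-curve, possibly empty or disconnected, and $f$ is a rational function on $N$.

Let $R\subset N$ be the support of $\mathrm{div}(f)$. Let $P\subset X_{0,K_*}$ be the reduced finite scheme formed by $\nu(R)$, $\phi(a)$ and $\phi(a')$. Choose a closed immersion $R\to\BP^1_P$ over $P$, and glue $N$ to $\BP^1_P$ along $R$. The result is a nodal $K_*$-curve $C_*$ mapping to $X_0$. Pick distinct $K_*$-points $c,c'$ of $\BP^1_P\setminus R$ above $\phi(a),\phi(a')$. The cycles $[c]-[c']$ and $\mathrm{div}(f)$ have the same push-forward to $P$. So they are rationally equivalent on $\BP^1_P$, and hence $c\sim c'$ on $C_*$.

Choose closed immersions $\Spec K_*\to\mathbb A^1_F$ lifting $a$ and $a'$, and use them to glue $c$ and $c'$ to $\BP^1_F$. Do this for every component of $F\times F$ and for both degrees, with pairwise distinct gluing points. We obtain a projective nodal $k$-curve $C$ with a morphism $\phi\colon C\to X_0$. We regard $F$ as the section at infinity of $\BP^1_F\subset C$.

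The curves $C_*$ have no points in small fields, so $C$ satisfies (a). By construction $a\sim c\sim c'\sim a'$ on $C_{K_*}$. Pushing forward shows that $[a]-[a']\in\CH_0(C_{K_2})$ is killed by $n+1$ and by $n+2$, so it is zero. Thus any two points of $F$ over the same field are rationally equivalent on $C$. Given $a\in F(K'')$ for some field $K''$, another push-forward shows that each closed point $p$ of $F_{K''}$ is equivalent to $\deg(p)[a]$. Hence $a\sim\zeta$ on $C_{K''}$. So any projective variety containing $C$ satisfies (b).

\emph{Step 3: the surface.} Use $\phi$ and a projective embedding to embed $C$ in $X_0\times\BP^r$, with $r\ge3$. In a smooth projective variety of dimension at least $3$, a general hypersurface section of large degree containing a given nodal curve is smooth \cite[Thm.~7]{AK}. It is also geometrically connected if the ambient variety is. So $C$ lies in a smooth projective geometrically integral threefold $X_1\subset X_0\times\BP^r$. Write $\phi$ also for the projection $X_1\to X_0$.

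Choose sections $g_1,\dots,g_m$ of $\mathcal I_C(e)$ on $X_1$, for some $e\ge1$, with common zero set $C$. Repeating sections, we may take $m>n$ to be an arbitrarily large prime. Let $\mathrm N$ be the norm form of a $\Sigma$-inert extension of $k$ of degree $m$. It has no non-trivial zero in a small field $L$. Therefore $s_0=\mathrm N(g_1,\dots,g_m)$ has no zero on the compact set $X_1(L)\setminus\phi^{-1}(\Omega_L)$.

The same holds for every $s\in H^0(X_1,\mathcal I_C(me))$ close enough to $s_0$ at the places of $\Sigma$. These $s$ form a Zariski dense set, so one of them has smooth zero locus $X$. This surface contains $C$ and satisfies (a).
\end{proof}

We shall also use the following observation.

\begin{lem}\label{lem-lift}
Let $X$ be smooth, projective and geometrically integral, and let $L$ be an \'etale $k_v$-algebra of degree $n$. The cycle in $S(k_v)$ defined by any point of $X(L)$ lifts to $Y(k_v)$.
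\end{lem}

\begin{proof}
The set $h(Y(k_v))$ is compact and contains the $k_v$-points of a dense open set $S^\circ\subset S$. The Weil restriction $R_{L/k_v}X_L$ is smooth and integral, and it dominates $S_{k_v}$. So each of its $k_v$-points is a limit of $k_v$-points mapping into $S^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}
Put $M=\BZ/3\times\mu_3$. For a class $\theta=(\alpha,\alpha')\in H^1(-,M)$, write $q(\theta)=\alpha\cup\alpha'\in H^2(-,\mu_3)$. Fix a place $v_0\mid3$ and a quadratic extension $K/k$ such that $L_0=K\otimes_kk_{v_0}$ is a field. Let $\sigma$ be the non-trivial automorphism.

\emph{Step 1: a local class.} The cup product $H^1(L_0,\BZ/3)\times H^1(L_0,\mu_3)\to\frac13\BZ/\BZ$ is perfect and $\sigma$-invariant. So it pairs the $\sigma$-eigenspaces of equal sign perfectly, and those of opposite sign trivially. The eigenspaces of $H^1(L_0,\BZ/3)$ are the groups $H^1(k_{v_0},-)$ of $\BZ/3$ and of its quadratic twist. Both are non-zero by the local Euler characteristic formula, since $v_0\mid3$.

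We can thus choose $\xi_\pm\in H^1(L_0,M)$ with $\sigma\xi_\pm=\pm\xi_\pm$ and $\inv q(\xi_\pm)=\pm\frac13$. The class $\xi=\xi_++\xi_-$ satisfies
\begin{equation}\label{eq-xi}
q(\xi)=0,\qquad q(\xi+\sigma\xi)\ne0,\qquad q(\xi-\sigma\xi)\ne0.
\end{equation}

\emph{Step 2: an elliptic curve.} Let $M$ act on $\BP^2$ through the cyclic permutation of the coordinates and the matrices $\mathrm{diag}(1,\omega,\omega^2)$, $\omega\in\mu_3$. It preserves each member of the Hesse pencil
$$E_t:\quad u_0^3+u_1^3+u_2^3=3t\,u_0u_1u_2.$$
On a smooth member, with origin $(1:-1:0)$, it acts as the group of translations by $E_t[3]$. So $E_t[3]\cong M$.

The twist of $\BP^2_{L_0}$ by $\xi$ is the Severi--Brauer surface of a cyclic algebra of class $\pm q(\xi)=0$. Hence it has an $L_0$-point on the twist of a smooth member $E_t$. This means that $\xi=\delta(P)$ for some $P\in E_t(L_0)$, where $\delta$ is the Kummer map. The class $\delta(P)$ is locally constant in $(t,P)$. Moving $P$ slightly, we may assume that its coordinates are non-zero, so that $P$ determines $t$. Now approximate $P$ in $\BP^2(K)$. We obtain an elliptic curve $E/K$ with $E[3]\cong M_K$ and a point $P\in E(K)$ with $\delta(P)=\xi$ over $L_0$.

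\emph{Step 3: the variety $X_0$.} Let $J=R_{K/k}E$, and let $i\colon E\to J_K=E\times E^\sigma$ be the inclusion of the first factor. Push out the torsor $[3]\colon J\to J$ along the trace $J[3]=R_{K/k}M_K\to M$. This gives $\theta\in H^1(J,M)$ with
$$[-1]^*\theta=-\theta,\qquad\theta(0)=0,\qquad\theta(i(Q))=\delta(Q).$$
Let $D$ be an elliptic curve over $k$ with a rational point $\tau$ of order $2$. Put $X_0'=J\times D$, and pull $\theta$ back to it. The involution $\iota(a,d)=(-a,d+\tau)$ has no fixed point, and $\iota^*\theta=-\theta$. Let $X_0=X_0'/\iota$. Let $o\in X_0(k)$ and $x\in X_0(K)$ be the images of $(0,0)$ and $(i(4P),0)$. Note that $\theta(i(4P),0)=4\xi=\xi$ over $L_0$.

We check that $x\sim o$ over $K$. For $d\in\{0,\tau\}$ and $Q\in E(K)$, let $\psi_d(Q)\in\CH_0(X_{0,K})$ be the image of $[(i(Q),d)]-[(0,d)]$. It is additive in $Q$. The involution gives $\psi_\tau=-\psi_0$. The relation $2[\tau]\sim2[0]$ on $D$ gives $2\psi_\tau=2\psi_0$. Hence $[x]-[o]=4\psi_0(P)=0$.

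\emph{Step 4: a class on a double cover.} The variety $S_0=\Sym^2X_0$ is the quotient of $X_0'\times X_0'$ by a dihedral group of order $8$. Let $\Delta$ be the subgroup of order $4$ generated by $\iota\times\iota$ and the exchange of factors. It contains every element having a fixed point. So
$$S_0'=(X_0'\times X_0')/\Delta\to S_0$$
is an \'etale double cover. The class $q(p_1^*\theta+p_2^*\theta)$ is $\Delta$-invariant, and $|\Delta|$ is prime to $3$. So it descends to a class $b\in H^2(S_0',\mu_3)$.

Since $S_0$ and $S_0'$ are proper, we can choose a finite set $\Sigma\ni v_0$ of finite places with two properties:
\begin{enumerate}
\item[(i)] for finite $v\notin\Sigma$, the fibres of $S_0'\to S_0$ over $k_v$-points are unramified, and $b$ vanishes on $S_0'(k_v)$;
\item[(ii)] no quadratic field extension of $k$ is unramified at all finite places and split at all places of $\Sigma$.
\end{enumerate}

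\emph{Step 5: the surface.} Take $n=2$. For $L$ small over $v\neq v_0$, let $\Omega_L$ be the image in $X_0(L)$ of $\{x'\in X_0'(L):\theta(x')=0\}$. Let $\Omega_{L_0}$ be the image of $\{x'\in X_0'(L_0):\theta(x')\in\{\xi,\sigma\xi\}\}$. For the other small fields over $v_0$, including $k_{v_0}$, let $\Omega_L=\emptyset$. These sets are open, and Proposition \ref{prop-surface} yields $\phi\colon X\to X_0$ and $\zeta$. Let $Y=\tSym^2X$.

For $v\ne v_0$, take twice the $k_v$-point given by (b). At $v_0$, take the sum of the $L_0$-point given by (b) and its conjugate. All these cycles are rationally equivalent to $2\zeta$. By Lemma \ref{lem-lift} they lift to a point $y\in Y(\A)$. By reciprocity $y\in Y(\A)^{\Br(X)}$, and so $y\in Y(\A)^{\Br}$ by Remark \ref{rem-CZ}.

\emph{Step 6: the obstruction.} Put $W=Y\times_{S_0}S_0'$, an \'etale double cover of $Y$. Let $v\in\Sigma$ and $y_v\in Y(k_v)$. The image of $y_v$ in $S_0$ is $x_1+x_2$ with $x_1,x_2\in\Omega_L$. Here either $L=k_v$, or $L/k_v$ is quadratic and $x_2$ is the conjugate of $x_1$. Choose lifts $x_1',x_2'\in X_0'(L)$ as in the definition of $\Omega_L$, conjugate to each other in the second case.

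The image of $(x_1',x_2')$ in $S_0'$ is $k_v$-rational, so the fibre of $W$ over $y_v$ is split. Its two points correspond to $(x_1',x_2')$ and $(x_1',\iota x_2')$. The values of $b$ at these points, restricted to $L$, are
$$q\big(\theta(x_1')\pm\theta(x_2')\big).$$
Restriction from $k_v$ to $L$ is injective on the $3$-torsion of the Brauer group. So both values of $b$ vanish if $v\ne v_0$. If $v=v_0$, then $L=L_0$ and $\{\theta(x_1'),\theta(x_2')\}=\{\xi,\sigma\xi\}$. Both values are then non-zero by \eqref{eq-xi}.

Suppose that the twist of $W$ by $c\in H^1(k,\BZ/2)$ has an adelic point. Then $c$ is trivial at the places of $\Sigma$ by the above, and unramified at the other finite places by (i). So $c=0$ by (ii). On any adelic point of $W$ itself, $b$ is non-zero at $v_0$ and zero at all other finite places. It is also zero at the infinite places, being killed by $3$. Hence $W(\A)^{\Br}=\emptyset$, and therefore $Y(\A)^{\etBr}=\emptyset$. \qed

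\begin{rem}
Steps 5 and 6 apply equally to $X\times\BP^d$. So there are such examples in every dimension at least $2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm-nopoints}}
As in \cite{Po,HSk}, we use a fibration over a curve with few points. Fix $m>2n+1$. A smooth plane curve of degree $m$ has gonality $m-1>2n$. By Frey's consequence of Faltings' theorem \cite{Fr}, a curve of gonality $>2n$ over a number field has only finitely many closed points of degree $\le n$.

Let $R$ be the Fermat curve of degree $m$, and let $r\in R(k)$. Choose $t\in k(R)$ with a simple zero at $r$, and with neither a zero nor a pole at the other closed points of degree $\le n$. Choose $a\in k$ such that $K=k(a^{1/m})$ has degree $m$. The surface
$$u_0^m-a\,u_1^m=t\,u_2^m$$
in $\BP^2\times R$ is smooth above all the points of $R$ of degree $\le n$. Let $X_0$ be a projective resolution which is an isomorphism over the smooth locus.

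The fibre over $r$ consists of $m$ conjugate lines through $o=((0:0:1),r)$, and $o$ is its only point of degree $\le n$. The fibres over the other points of degree $\le n$ are smooth plane curves of degree $m$. So the closed points of $X_0$ of degree $\le n$ form a finite set $\Pi$. The point $x=((a^{1/m}:1:0),r)\in X_0(K)$ lies outside $\Pi$, and it is joined to $o$ by a line over $K$.

Choose a finite place $v_0$ which splits completely in $K$. Apply Proposition \ref{prop-surface} with $\Sigma=\{v_0\}$ and $\Omega_L=(X_0\setminus\Pi)(L)$. A closed point of $X$ of degree $\le n$ would map into $\Pi$ and give a point in a small field, contradicting (a). Hence $\tSym^nX(k)=\emptyset$.

By (b), for every place $v$ there is a point $x_v\in X(k_v)$ rationally equivalent to $\zeta$. By Lemma \ref{lem-lift}, the cycles $n[x_v]$ lift to a point of $\tSym^nX(\A)^{\Br(X)}$. By Theorem \ref{thm-main}, this point lies in $\tSym^nX(\A)^{\etBr}$. \qed

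\begin{thebibliography}{SGA4}
\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).
\bibitem[Ba]{Ba} F. Balestrieri, \emph{Connected descent and Brauer--Manin set for 0-cycles}, arXiv:2611.30562.
\bibitem[BB]{BB} F. Balestrieri and J. Berg, \emph{Descent and \'etale-Brauer obstructions for 0-cycles}, arXiv:2202.08120.
\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem[C18]{C18} Y. Cao, \emph{Approximation forte pour les vari\'et\'es avec une action d'un groupe lin\'eaire}, Compos. Math. 154 (2018).
\bibitem[C20]{C20} Y. Cao, \emph{Sous-groupe de Brauer invariant et obstruction de descente it\'er\'ee}, Algebra Number Theory 14 (2020).
\bibitem[CDX]{CDX} Y. Cao, C. Demarche and F. Xu, \emph{Comparing descent obstruction and Brauer--Manin obstruction for open varieties}, Trans. Amer. Math. Soc. 371 (2019).
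\bibitem[CZ]{CZ} Y. Cao and L. Zhou, \emph{Brauer--Manin obstruction for symmetric powers}, arXiv:2610.23430.
\bibitem[Co]{Co} M. Cohen, \emph{A course in simple-homotopy theory}, Springer, 1973.
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
\bibitem[Cr]{Cr} B. Creutz, \emph{There are no transcendental Brauer--Manin obstructions on abelian varieties}, Int. Math. Res. Not. (2020).
\bibitem[De]{De} C. Demarche, \emph{Obstruction de descente et obstruction de Brauer--Manin \'etale}, Algebra Number Theory 3 (2009).
\bibitem[Do]{Do} A. Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962).
\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).
\bibitem[DT]{DT} A. Dold and R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958).
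\bibitem[Fr]{Fr} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994).
\bibitem[Ha]{Ha} D. Harari, \emph{Le d\'efaut d'approximation forte pour les groupes alg\'ebriques commutatifs}, Algebra Number Theory 2 (2008).
\bibitem[HSc]{HSc} Y. Harpaz and T. Schlank, \emph{Homotopy obstructions to rational points}, London Math. Soc. Lecture Note Ser. 405 (2013).
\bibitem[HSk]{HSk} Y. Harpaz and A. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem[KS]{KS} S. Kallel and P. Salvatore, \emph{Symmetric products of two dimensional complexes}, arXiv:math/0510176.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993).
\bibitem[LLZ]{LLZ} Y. Liang, X. Liu and H. Zhang, \emph{Unramified Brauer groups of symmetric products and the Brauer--Manin obstructions}, arXiv:2601.06872.
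\bibitem[Mi]{Mi} J. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.
\bibitem[Po]{Po} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010).
\bibitem[Sa]{Sa} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.
\bibitem[Sk99]{Sk99} A. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999).
\bibitem[Sk09]{Sk09} A. Skorobogatov, \emph{Descent obstruction is equivalent to \'etale Brauer--Manin obstruction}, Math. Ann. 344 (2009).
\bibitem[Tr]{Tr} A. Tripathy, \emph{The symmetric power and \'etale realisation functors commute}, arXiv:1502.01104.
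\end{thebibliography}

\end{document}
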